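\documentclass[12pt]{article}
\usepackage[left=1in,right=1in,top=1in,bottom=1.5in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{The size-sensitive inequality for cross-intersecting families:\\ all sizes and all uniformities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cA$ consist of $a$-subsets and $\cB$ of $b$-subsets of an $n$-set, and suppose that each member of $\cA$ meets each member of $\cB$. For $a=b$, Frankl and Kupavskii found the maximum of $|\cA||\cB|$ under the condition $|\cB|\ge M$ for $b-1$ special values of $M$. We find this maximum, together with all extremal pairs, for every $n>a+b$ and every $M$. If the condition excludes an unrestricted optimum, then the maximum is attained by truncating the cascade representation of $\binom nb-M$. The unrestricted optimum, which was unknown in general for $n<2\max\{a,b\}$, is attained at one of fewer than $a+b$ explicit pairs. As a consequence we prove a conjecture of Tokushige on when two stars are optimal.
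\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$, $[i,j]=\{i,\dots,j\}$, and $\binom{[n]}k$ for the collection of $k$-element subsets of $[n]$. Throughout, $a$ and $b$ are positive integers, $\cA\subset\binom{[n]}a$ and $\cB\subset\binom{[n]}b$. The pair $(\cA,\cB)$ is \textit{cross-intersecting} if no member of $\cA$ is disjoint from a member of $\cB$. For $n<a+b$ this is no restriction, and for $n=a+b$ the only constraint on the sizes is $|\cA|+|\cB|\le\binom na$. We therefore assume $n>a+b$ in all that follows. Two pairs are \textit{isomorphic} if a permutation of $[n]$ takes one to the other.

The basic example is a pair of \textit{stars}, in which each family consists of all sets through the same fixed element. Their sizes are
$$S_a=\binom{n-1}{a-1},\qquad S_b=\binom{n-1}{b-1}.$$
The Erd\H os--Ko--Rado theorem \cite{EKR} has the following two-family version.

\begin{thm*}[Pyber \cite{P}, Matsumoto and Tokushige \cite{MT}]
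If $n\ge 2\max\{a,b\}$ and $\cA,\cB$ are cross-intersecting, then $|\cA||\cB|\le S_aS_b$.
\end{thm*}

The bound improves when one of the families is larger than a star.

\begin{thm*}[Frankl and Kupavskii \cite{FK}]
Let $a=b=k$ and $3\le i\le k+1$. If $\cA,\cB$ are cross-intersecting and $|\cB|\ge\binom{n-1}{k-1}+\binom{n-i}{k-i+1}$, then
\begin{equation}\label{eqFK}
|\cA||\cB|\le\Bigl(\binom{n-1}{k-1}-\binom{n-i}{k-1}\Bigr)\Bigl(\binom{n-1}{k-1}+\binom{n-i}{k-i+1}\Bigr).
\end{equation}
\end{thm*}

Wu and Zhang \cite{WZ} extended \eqref{eqFK} to $b\ge a$ and to a two-parameter family of lower bounds on $|\cB|$. They also treated several ranges of $|\cB|$ for $b<a\le n/2$. For $n<2\max\{a,b\}$, even the maximum of $|\cA||\cB|$ without any condition on the sizes was left open. Tokushige \cite{T} posed this problem, conjectured a criterion for the stars to be optimal, and proved it under additional assumptions.

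The aim of this paper is to determine the maximum of $|\cA||\cB|$ subject to $|\cB|\ge M$ for all values of the parameters. All extremal pairs come from one construction.\\

\textbf{Example 1.} Let $T=\{t_1<\dots<t_r\}\subset[n]$, where $1\le r\le b$. Put $T_j=\{t_1,\dots,t_j\}$ and $T_0=\emptyset$, and define
\begin{align*}
\cA_T&=\Bigl\{A\in\tbinom{[n]}a: A\cap[t_j]=[t_j]\setminus T_{j-1}\text{ for some }j\in[r]\Bigr\},\\
\cB_T&=\Bigl\{B\in\tbinom{[n]}b: B\cap[t_j]\ne T_{j-1}\text{ for all }j\in[r]\Bigr\}.
\end{align*}
If a $b$-set $B$ misses a member of $\cA_T$, then $B\cap[t_j]\subset T_{j-1}$ for some $j$. The least $h$ with $t_h\notin B$ then satisfies $B\cap[t_h]=T_{h-1}$, so $B\notin\cB_T$. Hence the pair is cross-intersecting. In each definition the equalities for different $j$ exclude one another, so
\begin{equation}\label{eqsizes}
|\cA_T|=\sum_{i=1}^r\binom{n-t_i}{n-a-i+1},\qquad |\cB_T|=\binom nb-\sum_{i=1}^r\binom{n-t_i}{b-i+1}.
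\end{equation}
The set $T=\{1\}$ gives two stars, and $T=[2,i]$ gives the pair attaining \eqref{eqFK}. The thresholds of \cite{WZ} for $b\ge a$ are numbers $|\cB_T|$ with $T$ an interval.\\

Every integer $M$ with $0<M<\binom nb$ can be written in exactly one way as
$$M=\binom nb-\sum_{i=1}^r\binom{n-t_i}{b-i+1},\qquad 1\le t_1<\dots<t_r,\quad n-t_r\ge b-r+1\ge1.$$
This is the cascade representation of $\binom nb-M$. We call $T=\{t_1,\dots,t_r\}$ the \textit{code} of $M$. Observe that $|\cB_{T_j}|\ge M$ for each $j\in[r]$. If $|\cB|>\binom nb-\binom{n-a}b$ then $\cA$ is empty, so such thresholds can be ignored.

\begin{thm}\label{thm1}
Let $n>a+b$ and $n\ge2a$. Let $S_b<M\le\binom nb-\binom{n-a}b$, and let $T=\{t_1<\dots<t_r\}$ be the code of $M$. If $\cA,\cB$ are cross-intersecting and $|\cB|\ge M$, then
\begin{equation}\label{eqmain}
|\cA||\cB|\le\max_{1\le j\le r}\ \Bigl(\sum_{i=1}^j\binom{n-t_i}{n-a-i+1}\Bigr)\Bigl(\binom nb-\sum_{i=1}^j\binom{n-t_i}{b-i+1}\Bigr).
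\end{equation}
Equality holds if and only if $(\cA,\cB)$ is isomorphic to $(\cA_{T_j},\cB_{T_j})$ for an index $j$ attaining the maximum.
\end{thm}

The maximum over $j$ cannot be dropped. For $n=7$, $a=b=3$ and $M=17$ the code is $\{2,3,5\}$, and the three products are $5\cdot25$, $9\cdot19$ and $10\cdot17$. The sharp bound is the middle one, $171$, whereas \eqref{eqFK} gives $192$. For many codes, however, the last term is the largest.

\begin{cor}\label{cor}
Let $a=b=k$ and $n>2k$. Let $T=\{t_1<\dots<t_r\}$ satisfy $2\le r\le k$, $t_1=2$, $t_2=3$, and $t_j\le2j-2$ for $j\ge3$. If $\cA,\cB$ are cross-intersecting and $|\cB|\ge|\cB_T|$, then $|\cA||\cB|\le|\cA_T||\cB_T|$.
\end{cor}

The $k-1$ intervals $T=[2,i]$ give \eqref{eqFK}, while the number of sets $T$ allowed here is the sum $C_0+\dots+C_{k-2}$ of Catalan numbers. A similar condition defines the resistant numbers that Kupavskii \cite{Ku} used for sums of sizes.

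We now remove the assumptions $n\ge2a$ and $M>S_b$. Call a set $T$ of positive integers \textit{admissible} if $1\le|T|\le b$ and $\max T-|T|\le a-1$. Define the \textit{greedy sets} $G_1,G_2,\dots$, with $\max G_j=j$, as follows. Start with $G_1=\{1\}$. Given $G_j$, put $g=|G_j|$ and test whether
\begin{equation}\label{eqgreedy}
|\cA_{G_j}|\Big/\binom{n-j+1}{a-j+g}\ \le\ |\cB_{G_j}|\Big/\binom{n-j+1}{b-g+1}.
\end{equation}
If so, let $G_{j+1}=G_j\cup\{j+1\}$. If not, let $G_{j+1}=(G_j\setminus\{j\})\cup\{j+1\}$. Stop as soon as the new set is not admissible, and discard that set. There are at most $a+b-1$ greedy sets.

\begin{thm}\label{thm2}
Let $n>a+b$, and let $\cA,\cB$ be cross-intersecting.
\begin{itemize}
\item[(i)] We have $|\cA||\cB|\le\max_j|\cA_{G_j}||\cB_{G_j}|$. Equality holds if and only if $(\cA,\cB)$ is isomorphic to $(\cA_G,\cB_G)$ for a greedy set $G$ attaining the maximum. There are at most three such sets $G$.
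\item[(ii)] Let $G$ be a greedy set attaining the maximum. Then the conclusion of Theorem \ref{thm1}, including the case of equality, holds for every $M$ with $|\cB_G|<M\le\binom nb-\binom{n-a}b$.
\end{itemize}
\end{thm}

For $M\le|\cB_G|$ the bound in (i) is attained by a pair with $|\cB|\ge M$. Thus Theorem \ref{thm2} settles every threshold, and part (i) answers \cite[Problem 1]{T}. For instance, when $(n,a,b)=(8,2,5)$ the greedy sets give the sizes $(7,35)$, $(13,20)$, $(8,30)$, $(9,26)$, $(10,23)$, $(11,21)$, and the maximum product is $260$.

Our last theorem decides when the stars are optimal, and what the next best product is in that case. Put
$$\Pi_{a,b}=\max_{2\le i\le b+1}\Bigl(S_a-\binom{n-i}{a-1}\Bigr)\Bigl(S_b+\binom{n-i}{b-i+1}\Bigr),\qquad \Pi=\max\{\Pi_{a,b},\Pi_{b,a}\}.$$
The products in $\Pi_{a,b}$ are those of the pairs with $T=[2,i]$.

\begin{thm}\label{thm3}
Let $n>a+b$.
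\begin{itemize}
\item[(i)] The stars maximize $|\cA||\cB|$ if and only if $\Pi\le S_aS_b$. They are the only maximizers if and only if $\Pi<S_aS_b$. For $n\ge 2a$ one always has $\Pi_{a,b}<S_aS_b$.
\item[(ii)] Suppose that $a,b\ge2$ and $\Pi\le S_aS_b$. If $\cA,\cB$ are cross-intersecting and no element lies in all members of $\cA\cup\cB$, then $|\cA||\cB|\le\Pi$. This is best possible.
\end{itemize}
\end{thm}

For $a+b<n<2b$, part (i) says that $\Pi_{b,a}<S_aS_b$ makes the stars the only optimal pairs. This proves Tokushige's conjecture \cite[Conjecture 1]{T}. If $\Pi>S_aS_b$, then the optimal pairs of Theorem \ref{thm2} have no common element. So the maximum product of a pair without a common element is now known for all $n>a+b$. For $n\ge2\max\{a,b\}$ it was found, in a more explicit form, by Wu and Zhang \cite{WZ}, extending \cite[Theorem 1]{FK}. Requiring each family separately to have no common element is a different problem \cite{FW,H,WZ2}, which we do not treat.

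The proofs cut the range of $|\cB|$ into nested intervals. Cuts of this kind, followed by a comparison with the endpoints, are used in \cite{MT,FK,T,WZ}. The two mutations of Xiang and Zhang \cite{XZ} also amount to such a comparison. The new step is Lemma \ref{lemchild}, which shows that the intervals where this comparison can fail form a single chain, and identifies the chain.

\section{Preliminaries}

In the \textit{lexicographic order}, $F$ comes before $F'$ if the least element of their symmetric difference lies in $F$. Let $\cL^{(k)}(m)$ be the family of the first $m$ sets of size $k$ in this order. We use the Kruskal--Katona theorem \cite{Kr,Ka} in the following form; a proof is given in \cite{FK}.

\begin{thm*}[Hilton's lemma]
If $\cA,\cB$ are cross-intersecting, then so are $\cL^{(a)}(|\cA|)$ and $\cL^{(b)}(|\cB|)$.
\end{thm*}

The \textit{$a$-shadow} of a family consists of all $a$-sets contained in at least one of its members. The next result is needed only for the cases of equality.

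\begin{thm*}[F\"uredi and Griggs \cite{FG}, M\"ors \cite{M}]
Let $l>a\ge e\ge1$ and $m=\binom{c_1}l+\dots+\binom{c_e}{l-e+1}$, where $c_1>\dots>c_e\ge l-e+1$. Up to isomorphism, there is only one family of $m$ sets of size $l$ whose $a$-shadow has the minimum possible size.
\end{thm*}

The following extension of the Hilton--Milner theorem is needed only for Theorem \ref{thm3}(ii).

\begin{thm*}[M\"ors \cite{M}, F\"uredi \cite{F}]
Let $n\ge a+b$, and let $\cA,\cB$ be cross-intersecting. If $|\cA|\ge S_a-\binom{n-b-1}{a-1}+1$ and $|\cB|>S_b-\binom{n-a-1}{b-1}+1$, then some element lies in all members of $\cA\cup\cB$.
\end{thm*}

Fix $d=n-a-b\ge1$. For integers $k,l\ge0$ put $\nu=k+l+d$ and work on the ground set $[\nu]$. For $0\le m\le\binom\nu l$, let $f_{k,l}(m)$ be the number of $k$-sets that meet every member of $\cL^{(l)}(m)$. This function is non-increasing, with $f_{k,l}(0)=\binom\nu k$ and $f_{k,l}\bigl(\binom\nu l\bigr)=0$. Also $f_{0,l}(m)=0$ for $m\ge1$. For $k,l\ge1$ we have
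\begin{align}
f_{k,l}(m)&=\tbinom{\nu-1}{k-1}+f_{k,l-1}(m)&&\text{for }0\le m\le\tbinom{\nu-1}{l-1},\label{eqrec1}\\
f_{k,l}\bigl(\tbinom{\nu-1}{l-1}+m\bigr)&=f_{k-1,l}(m)&&\text{for }0\le m\le\tbinom{\nu-1}l.\label{eqrec2}
\end{align}
Indeed, in \eqref{eqrec1} all the $l$-sets contain $1$. Every $k$-set through $1$ is therefore counted, and any other $k$-set must meet the first $m$ sets of size $l-1$ in $[2,\nu]$. In \eqref{eqrec2} the $l$-sets include the whole star at $1$. A counted $k$-set must therefore contain $1$, and the rest of it must meet the first $m$ sets of size $l$ in $[2,\nu]$.

For $k,l\ge1$ define
$$p=\frac k\nu,\qquad q=\frac l\nu,\qquad c=\frac{1-p-q}{pq}=d\Bigl(\frac1k+\frac1l+\frac d{kl}\Bigr).$$
We shall use that $p+q<1$, that $1+c=\frac{(1-p)(1-q)}{pq}$, and that $c$ strictly increases when $k$ or $l$ decreases.

We end the section with a known inequality. It is the eigenvalue bound for the bipartite disjointness graph; see Bey \cite{B} for the use of quadratic inequalities in the product problem. The recursion gives a quick proof.

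\begin{lem}\label{lemquad}
Let $k,l\ge1$, $\alpha=f_{k,l}(m)/\binom\nu k$ and $\beta=m/\binom\nu l$. Then $1-\alpha-\beta\ge c\,\alpha\beta$.
\end{lem}

\begin{proof}
We use induction on $k+l$. Apply \eqref{eqrec1} or \eqref{eqrec2}, and let $\alpha',\beta'$ be the corresponding quantities for $f_{k,l-1}$ or $f_{k-1,l}$. In the first case $\alpha=p+(1-p)\alpha'$ and $\beta=q\beta'$, so
$$1-\alpha-\beta-c\alpha\beta=(1-p)(1-\alpha'-\beta'-qc\,\alpha'\beta').$$
In the second case $\alpha=p\alpha'$ and $\beta=q+(1-q)\beta'$, so
$$1-\alpha-\beta-c\alpha\beta=(1-q)(1-\alpha'-\beta'-pc\,\alpha'\beta').$$
If one of the new indices is zero, then $\alpha'\beta'=0$ and $\alpha'+\beta'\le1$. Otherwise induction gives $1-\alpha'-\beta'\ge c\,\alpha'\beta'$. Either way the right-hand sides are non-negative.
\end{proof}

\section{Proofs}

Write $N=\binom nb$, $f=f_{a,b}$ and $\pi(m)=mf(m)$. By Hilton's lemma, the largest value of $|\cA||\cB|$ over cross-intersecting pairs with $|\cB|=m$ is $\pi(m)$. Our task is thus to maximize $\pi$ on $[M,N]$. By a \textit{maximizer} we mean a point where $\pi$ attains its maximum on the whole of $[0,N]$.

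\subsection{Blocks}

We define a binary tree of integer intervals, called \textit{blocks}. Each block $I=[y,y+H]$ carries a \textit{type} $(k,l)$ and an integer $x\ge0$. With $\nu=k+l+d$, we have $H=\binom\nu l$, and we put $W=\binom\nu k$. The root is $[0,N]$, with type $(a,b)$ and $x=0$. A block with $kl=0$ is a \textit{leaf}. Any other block is cut at its \textit{split point} $y+qH$ into two children:
$$\begin{array}{l|c|cccc}
 &\text{type}&x&y&W&H\\\hline
\text{left child}&(k,l-1)&x+pW&y&(1-p)W&qH\\
\text{right child}&(k-1,l)&x&y+qH&pW&(1-q)H
\end{array}$$
Here $p,q$, and later $c$, refer to the type $(k,l)$. By \eqref{eqrec1}, \eqref{eqrec2} and induction, every block satisfies
\begin{equation}\label{eqblock}
f(y+m)=x+f_{k,l}(m)\qquad\text{for }0\le m\le H.
\end{equation}
Put $u=x/W$ and $v=y/H$. In a non-leaf block, the values of $\pi/(WH)$ at the left end, the split point and the right end are, respectively,
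\begin{equation}\label{eqthree}
(u+1)v,\qquad(u+p)(v+q),\qquad u(v+1).
\end{equation}
Each integer $m$ with $0<m<N$ is either a split point or an interior point of a leaf.

Suppose that a non-leaf block is reached from the root by steps numbered $1,\dots,j-1$. Its \textit{label} is the set $T$ consisting of $j$ and the numbers of the left steps. Its type is then $(a-j+|T|,\,b-|T|+1)$. Hence the labels are exactly the admissible sets.

\begin{lem}\label{lemlabel}
Let $m$ be the split point of the block with label $T$. Then $m=|\cB_T|$, $f(m)=|\cA_T|$, and $T$ is the code of $m$. Every cross-intersecting pair with $|\cA|=f(m)$ and $|\cB|=m$ is isomorphic to $(\cA_T,\cB_T)$.
\end{lem}

\begin{proof}
Let $T=\{t_1<\dots<t_r\}$. The point $m$ is the right end of the left child of the block, and the path to this child goes left exactly at steps $t_1,\dots,t_r$. The value of $f$ at the right end of a block is $x$. A right step changes neither the right end nor $x$. Step $t_i$ starts from a block of type $(a-t_i+i,\,b-i+1)$. It lowers the right end by $\binom{n-t_i}{b-i+1}$ and raises $x$ by $\binom{n-t_i}{n-a-i+1}$. Comparing with \eqref{eqsizes} gives the two formulas. Since $n-t_r\ge n-a-r+1>b-r+1$, the set $T$ is the code of $m$.

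The point $m$ is also the left end of the right child. The path to that child goes right at steps $w_1<\dots<w_e$, where $e=t_r-r+1\le a$. Step $w_h$ raises the left end by $\binom{n-w_h}{n-b-h+1}>0$. Thus
$$m=\sum_{h=1}^e\binom{n-w_h}{n-b-h+1}$$
is an $(n-b)$-cascade with at most $a$ terms.

Now let $|\cA|=f(m)$ and $|\cB|=m$. The family $\cA$ avoids the $a$-shadow of $\{[n]\setminus B:B\in\cB\}$. Since $|\cA|$ is as large as possible, this shadow has minimum size and $\cA$ is its complement in $\binom{[n]}a$. By the theorem of F\"uredi, Griggs and M\"ors, the pair is unique up to isomorphism.
\end{proof}

\subsection{Critical blocks}

Call a block \textit{critical} if it is not a leaf and
\begin{equation}\label{eqcrit}
(1+c)u\le v+1\qquad\text{and}\qquad(1+c)v\le u+1.
\end{equation}
The root is critical, since it has $u=v=0$. Note that if $v\ge u$ then the second inequality implies the first, and if $u\ge v$ then the first implies the second.

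\begin{lem}\label{lemends}
Let $m$ be an interior point of a non-critical block $I$, and suppose that $\pi(m)>0$. Then $\pi$ is larger at one of the ends of $I$ than at $m$. If $I$ is a leaf, this holds for the right end.
\end{lem}

\begin{proof}
A leaf with an interior point has type $(0,l)$. By \eqref{eqblock}, $f$ then takes the same positive value at $m$ and at the right end, and the claim follows.

Suppose that $I$ is not a leaf. Write $m=y+\beta H$ and $f(m)=x+\alpha W$, so that $0<\beta<1$, $0\le\alpha\le1$ and $\pi(m)/(WH)=(u+\alpha)(v+\beta)$. If $v\ge u$, then $(1+c)v>u+1$, and in particular $v>0$. Expanding both sides verifies the identity
\begin{align*}
(u+1)v-(u+\alpha)(v+\beta)={}&v(1-\alpha-\beta-c\alpha\beta)\\
&+\alpha\beta\bigl((1+c)v-u-1\bigr)+(1-\alpha)\beta(v-u).
\end{align*}
By \eqref{eqblock} and Lemma \ref{lemquad}, all three terms on the right are non-negative. The second is positive if $\alpha>0$, and the first is positive if $\alpha=0$. By \eqref{eqthree}, $\pi$ is larger at the left end than at $m$.

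If $u\ge v$, use the same identity with $(u,\alpha)$ and $(v,\beta)$ interchanged. Again the second term is positive if $\alpha>0$ and the first if $\alpha=0$. So $\pi$ is larger at the right end than at $m$.
\end{proof}

\begin{lem}\label{lemchild}
Let $I$ be a non-leaf block.
\begin{itemize}
\item[(i)] If its right child is critical, then $I$ is critical, $u+p>v+q$, and $\pi$ is larger at the split point of $I$ than at the left end of $I$.
\item[(ii)] If its left child is critical, then $I$ is critical, $u+p<v+q$, and $\pi$ is larger at the split point of $I$ than at the right end of $I$.
\end{itemize}
\end{lem}

\begin{proof}
The parameters of the right and left children are
$$(u',v')=\Bigl(\frac up,\ \frac{v+q}{1-q}\Bigr)\qquad\text{and}\qquad(u',v')=\Bigl(\frac{u+p}{1-p},\ \frac vq\Bigr),$$
respectively. So (ii) is obtained from (i) by interchanging $(u,p)$ and $(v,q)$, and it suffices to prove (i).

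The right child has $v'>0$, and its constant $c'$ exceeds $c$. Hence \eqref{eqcrit} for the child gives $(1+c)v'<u'+1$ and $(1+c)u'\le v'+1$. These inequalities read
\begin{align}
(1-p)(v+q)&<q(u+p),\label{eqkey}\\
(1+c)u&\le\frac p{1-q}\,(v+1).\label{eqkey2}
\end{align}
Since $1-p>q$, inequality \eqref{eqkey} yields $u+p>v+q$. It also yields
$$(u+p)(v+q)-(u+1)v=q(u+p)-(1-p)v>0,$$
which by \eqref{eqthree} is the claim about $\pi$.

It remains to check \eqref{eqcrit} for $I$. The first inequality follows from \eqref{eqkey2}, because $p<1-q$. This suffices if $u\ge v$. If $v>u$, then \eqref{eqkey} gives
$$p(1+c)v=\frac{(1-p)v}q-(1-p)v<(u+p)-(1-p)u=p(u+1),$$
which is the second inequality.
\end{proof}

By Lemma \ref{lemchild}, the parent of a critical block is critical, and no block has two critical children. \textit{The critical blocks therefore form a chain that starts at the root.} Let $K$ be its last member.

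Say that two integers are \textit{neighbours} if they are the two ends of some block. Let $Z$ consist of the two ends and the split point of $K$. Any two of these three points are neighbours.

\begin{prop}\label{proplocal}
Every maximizer is a split point and belongs to $Z$. If $m$ is a split point and $\pi(m)\ge\pi(m')$ for all neighbours $m'$ of $m$, then $m$ is a maximizer. If all these inequalities are strict, then $m$ is the only maximizer.
\end{prop}

\begin{proof}
Let $m$ be the split point of a block $I$, and suppose that no neighbour of $m$ has a larger value of $\pi$. We first show that $m\in Z$. We have $\pi(m)>0$, and both ends of $I$ are neighbours of $m$. So $I$ is critical by Lemma \ref{lemends}. If $I=K$, we are done. Otherwise $m$ is an end of the critical child of $I$.

Suppose that $m$ is an end of a critical block $J\ne K$, but not an end of the critical child of $J$. Then $m$ and the split point of $J$ are the ends of the other child, so they are neighbours. By Lemma \ref{lemchild}, $\pi$ is larger at that split point than at $m$, a contradiction. Following the chain down, we conclude that $m$ is an end of $K$.

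A maximizer has $\pi>0$. It is therefore neither $0$ nor $N$, and by Lemma \ref{lemends} it is not interior to a leaf. So it is a split point, and by the above it lies in $Z$. The remaining assertions follow because the points of $Z$ are pairwise neighbours.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

(i) By Lemma \ref{lemlabel}, inequality \eqref{eqgreedy} says that $u+p\le v+q$ in the block with label $G_j$. The greedy rule passes to the left child if this holds, and to the right child otherwise. By Lemma \ref{lemchild}, it passes to the critical child whenever there is one. Hence the label of every critical block is a greedy set.

By Proposition \ref{proplocal} there are at most three maximizers. Each of them lies in $Z\setminus\{0,N\}$, so it is the split point of $K$ or of an ancestor of $K$. It therefore equals $|\cB_G|$ for a greedy set $G$. Lemma \ref{lemlabel} now gives the bound and the case of equality. It also shows that different greedy sets give different split points, so at most three of them attain the maximum.

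(ii) Put $m^*=|\cB_G|$. This is a maximizer, and $m^*<M$. Let $m$ be any point where $\pi$ attains its maximum on $[M,N]$. The upper bound on $M$ ensures that $f(M)\ge1$, so $\pi(m)>0$ and $m<N$. By Lemma \ref{lemends}, $m$ is not interior to a leaf. Hence $m$ is the split point of a block $I=[y,y+H]$. We claim that
\begin{equation}\label{eqleft}
y<M\le m.
\end{equation}
If $I$ is critical, then $m^*\in K\subset I$, and so $y\le m^*<M$. If $I$ is not critical, then $\pi$ is larger at one of its ends than at $m$, by Lemma \ref{lemends}. That end lies outside $[M,N]$, so again $y<M$.

Let $\{t'_1<\dots<t'_j\}$ be the label of $I$. The left child $[y,m]$ of $I$ has length $\binom{n-t'_j}{b-j}$. By Lemma \ref{lemlabel} and \eqref{eqleft},
$$N-M=\sum_{i=1}^j\binom{n-t'_i}{b-i+1}+(m-M),\qquad0\le m-M<\binom{n-t'_j}{b-j}.$$
If $m=M$, the label is the code $T$ of $M$. If $m>M$, then $j<b$, and all upper entries in the $(b-j)$-cascade of $m-M$ are smaller than $n-t'_j$. Appending that cascade to the sum gives the $b$-cascade of $N-M$. In both cases the label of $I$ is the initial part $T_j$ of the code of $M$.

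Thus $\pi(m)=|\cA_{T_j}||\cB_{T_j}|$, which proves \eqref{eqmain}. Every pair $(\cA_{T_i},\cB_{T_i})$ satisfies $|\cB_{T_i}|\ge M$, so the bound is attained. In any pair attaining it, $|\cB|$ is a point $m$ as above and $|\cA|=f(m)$. By Lemma \ref{lemlabel}, the pair is isomorphic to the corresponding $(\cA_{T_j},\cB_{T_j})$.\qed

\subsection{Proofs of Theorem \ref{thm1} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm1}]
The right child of the root is $[S_b,N]$. If it were critical, then \eqref{eqkey} with $u=v=0$ would give $1-p<p$, that is, $n<2a$. So it is not critical. Since $\pi(N)=0$, Lemma \ref{lemends} gives
\begin{equation}\label{eqright}
\pi(m)<\pi(S_b)=S_aS_b\qquad\text{for }m>S_b,\quad n\ge2a.
\end{equation}
Hence every maximizer is at most $S_b$, and Theorem \ref{thm2}(ii) applies to $M$.
\end{proof}

\textbf{Remark.} Inequality \eqref{eqright} and its counterpart with $a$ and $b$ interchanged give the theorem of Pyber, Matsumoto and Tokushige.

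\begin{proof}[Proof of Corollary \ref{cor}]
Put $x_j=|\cA_{T_j}|$ and $y_j=|\cB_{T_j}|$. Each $T_j$ is admissible and does not contain $1$, so it labels a block contained in $[S_k,N]$. Hence $0<x_j\le S_k<y_j$, and Theorem \ref{thm1} applies to $M=y_r$, whose code is $T$. It suffices to show that
$$x_jy_j-x_{j-1}y_{j-1}=(x_j-x_{j-1})y_j-x_{j-1}(y_{j-1}-y_j)$$
is positive for $2\le j\le r$. For $j=2$ we have
$$(x_2-x_1)y_2>\binom{n-3}{k-2}\binom{n-1}{k-1}=\frac{n-1}{n-k-1}\binom{n-2}{k-2}\binom{n-3}{k-1}>x_1(y_1-y_2).$$
For $j\ge3$ we have $y_j>x_{j-1}$ and
$$x_j-x_{j-1}=\binom{n-t_j}{n-k-j+1}\ge\binom{n-t_j}{k-j+1}=y_{j-1}-y_j>0.$$
The inequality between the binomial coefficients holds because the first lower index is the larger one, and the sum of the two lower indices is $n-2j+2\le n-t_j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

(i) Every product in the definition of $\Pi$ belongs to a cross-intersecting pair in which one family is larger than a star. So both conditions are necessary.

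For sufficiency we list the neighbours of $S_b$, the split point of the root. A block having $S_b$ as an end is reached either by one right step followed by left steps, or by one left step followed by right steps. Apart from $0$ and $N$, the other end of such a block is therefore the split point of a block with label
$$[2,i]\quad(2\le i\le b+1)\qquad\text{or}\qquad\{1,i\}\quad(2\le i\le a+1).$$
By Lemma \ref{lemlabel} and \eqref{eqsizes}, the values of $\pi$ at these points are products occurring in $\Pi_{a,b}$ and $\Pi_{b,a}$, respectively. By Proposition \ref{proplocal}, $S_b$ is a maximizer if $\Pi\le S_aS_b$, and the only one if $\Pi<S_aS_b$. In the latter case Lemma \ref{lemlabel}, with $T=\{1\}$, shows that every optimal pair is a pair of stars. The last assertion of (i) follows from \eqref{eqright}.

(ii) By (i), the greedy set $G_1=\{1\}$ attains the maximum in Theorem \ref{thm2}. The code of $S_b+1$ is $[2,b+1]$. So if $|\cB|>S_b$, then Theorem \ref{thm2}(ii) gives $|\cA||\cB|\le\Pi_{a,b}$. In the same way, $|\cA|>S_a$ implies $|\cA||\cB|\le\Pi_{b,a}$.

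Assume now that $|\cA|\le S_a$ and $|\cB|\le S_b$. Put
$$\xi=S_a-\binom{n-b-1}{a-1},\qquad\eta=S_b-\binom{n-a-1}{b-1}.$$
The last terms of $\Pi_{a,b}$ and $\Pi_{b,a}$ show that $\Pi\ge\xi(S_b+1)$ and $\Pi\ge(S_a+1)\eta$. We are therefore done if $|\cA|\le\xi$ or $|\cB|\le\eta$. Otherwise the theorem of M\"ors and F\"uredi, applied in both orders, forces $|\cA|=\xi+1$ and $|\cB|=\eta+1$. Since $a,b\ge2$ and $n>a+b$, we have $\xi,\eta\ge1$, $S_a\ge\xi+2$ and $S_b\ge\eta+2$. Consequently,
$$\Pi\ge\xi\eta+3\max\{\xi,\eta\}\ge(\xi+1)(\eta+1)=|\cA||\cB|.$$
Finally, $\Pi$ is attained by a pair in which one family is larger than a star, and such a pair has no common element.\qed

\end{document}
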